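\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title[Local limit theorems for Markov shifts]{Local limit theorems for Markov shifts without ellipticity or continuity}
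\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove local limit theorems (LLT), together with the corresponding reduction theory, for sums $S_n=\sum_{j<n}f_j(\dots,X_{j-1},X_j,X_{j+1},\dots)$ of measurable functions of an inhomogeneous Markov chain on arbitrary state spaces. The only condition on the chain is mixing. For $\phi$-mixing or reverse $\phi$-mixing chains we treat bounded $f_j$ with summable uniform approximation coefficients, and the variance may diverge arbitrarily slowly. This removes the equicontinuity, physicality and exponential decay assumptions from Hafouta's LLT for Markov shifts, and ellipticity from the LLT for additive functionals. When the variance grows linearly we also treat strongly mixing and $\rho$-mixing chains, and unbounded $f_j$ which are approximable in $L^p$, $p\ge2$, at the rate $o(r^{-1-1/(2p)})$. This rate is sharp: the theorem is false with $O$ in place of $o$. In all these cases the non-lattice LLT holds if and only if $\E[e^{itS_n}]\to0$ for each $t\neq0$.
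\end{abstract}
\maketitle

\section{Introduction}

The local limit theorem describes the probability that a sum $S_n$ falls in an interval of fixed length. This probability has order $1/\sig_n$, where $\sig_n^2=\Var(S_n)$. So the LLT is sensitive to errors which the central limit theorem (CLT) ignores, and to the arithmetic of the summands. For independent summands see \cite{Pr,Ro,Do}. For homogeneous Markov chains and chaotic maps the standard approach, which started with Nagaev \cite{Nag}, is spectral \cite{HH}.

For inhomogeneous chains the CLT under a contraction condition goes back to Dobrushin \cite{Dob}, but the LLT has required much more. Dolgopyat and Sarig \cite{DS} developed a complete theory for bounded $f_j(X_j,X_{j+1})$ and uniformly elliptic chains. Merlev\`ede, M.~Peligrad and C.~Peligrad \cite{MPP1,MPP2} gave sufficient conditions for $\psi$-mixing and lower $\psi$-mixing chains. Very recently Hafouta, Pathirana and Williams \cite{HPW} gave sufficient conditions for sums of $f_j(X_j)$ under a one-step Doeblin minorization. They also treat $\phi$-mixing chains in a random environment, assuming regularity at a periodic orbit of the environment. See \cite{HW} for locally stationary chains and \cite{H3} for matrix products.

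Functions of the entire path were treated by Dolgopyat and Hafouta \cite{DH} for finite state elliptic chains. The work closest to ours is Hafouta's \cite{H2}. There the chain lives on metric spaces and is reverse $\phi$-mixing. Its backward kernels are equicontinuous in total variation and give uniformly positive mass to all balls of a given radius. The functions $f_j$ are bounded, equicontinuous, and depend exponentially weakly on distant coordinates.

We show that, of these three assumptions on the chain, mixing alone suffices. Continuity of the $f_j$ is not needed either, and exponential decay can be replaced by summability. If the variance grows linearly, then $\phi$-mixing can be replaced by strong mixing or $\rho$-mixing, and uniform approximation by $L^p$ approximation, for which we find the sharp polynomial rate. Two sided functions and the reducible case require no additional assumption. As far as we know, the results are new already for bounded $f_j(X_j)$ under Dobrushin's condition, and also when the $X_j$ are iid and $f_j$ depends on the whole path. We do not address the Edgeworth expansions obtained in \cite{H2,HPW}.

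\subsection{Outline of the proof}
The proofs in \cite{DH,H2} rest on a Lasota--Yorke inequality, which is not available here. We measure the oscillation of $e^{itS_n}$ on a block of times by its largest correlation with a product of a function of the past of the block and a function of its future. This seminorm is a version of the cut norm of \cite{FK}. By the Markov property it is submultiplicative over distant blocks, up to an additive error (Section \ref{SecBlock}).

That error can be much larger than $1/\sig_n$, so it cannot be integrated over the frequencies. The main new step is to use it only qualitatively, and to obtain the factor $1/\sig_n$ from a concentration inequality which is uniform in the boundary conditions (Proposition \ref{Conc}). We prove this inequality by induction on the length of the block. Among three sub-blocks, the outer two give $L^2$ bounds in the frequency variable by the induction hypothesis, and the middle one gives a small factor which closes the induction. Long range dependence is removed \emph{before} taking Fourier transforms. It then costs only the probability of a non-negligible change in $S_n$, and this is what produces the sharp rate.

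Reducibility is detected by a zero-one law for the seminorms (Section \ref{SecRed}). Finally we show that the frequencies with a large seminorm form boundedly many clusters of width $O(1/\sig_n)$ in any bounded interval (Section \ref{SecLLT}). The group of resonant frequencies, the counting of contracting blocks and the use of monotone convergence to obtain uniformity in $t$ follow \cite{Do,DS,DH}. Applying a triangle inequality to level sets of characteristic functions is an idea familiar from \cite{Hal}.

\section{Preliminaries and main results}
\subsection{Setup and standing assumptions}
Let $(X_j)_{j\in\Z}$ be a Markov chain with values in arbitrary measurable spaces. A one sided chain is included by making $X_j$ constant for $j<0$. All random variables below are functions of the path. We write $\cF_{a,b}$, $\cF_{\le a}$ and $\cF_{\ge b}$ for the $\sigma$-algebras generated by the $X_j$ with $a\le j\le b$, $j\le a$ and $j\ge b$, respectively. Let
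$$
\phi(r)=\sup\{|\bbP(B|A)-\bbP(B)|:\ k\in\Z,\ A\in\cF_{\le k},\ B\in\cF_{\ge k+r},\ \bbP(A)>0\},
$$
and let $\phi_R(r)$ be the same coefficient for the time reversed chain. For $2\le p\le\infty$ let
$$
\varpi_p(r)=\sup|\E[UV]-\E U\,\E V|,
$$
where the supremum is over $k$ and over complex $U,V$ in the unit balls of $L^p(\cF_{\le k})$ and $L^p(\cF_{\ge k+r})$. We put $\alpha(r)=\varpi_\infty(r)$, which is the strong mixing coefficient up to a bounded factor. The coefficient $\varpi_2$ is the $\rho$-mixing coefficient, and $\alpha\le\varpi_p\le C\alpha^{1-2/p}$. For a Markov chain, if one of $\phi,\phi_R,\varpi_2$ tends to $0$, then it does so exponentially fast \cite[Section 3]{Br}.

Let $f_j=f_j(\dots,X_{j-1},X_j,X_{j+1},\dots)$, $j\ge0$, be real random variables, $S_n=\sum_{j=0}^{n-1}f_j$ and $\sig_n^2=\Var(S_n)$. Fix $p\in[2,\infty]$. As in \cite{Ib,H1}, dependence on distant coordinates is measured by
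$$
f_{j,r}=\E[f_j|\cF_{j-r,j+r}],\qquad \theta(r)=\sup_j\|f_j-f_{j,r}\|_p,\qquad \Theta(r)=\sum_{k\ge r}\theta(k).
$$

\begin{assumption}\label{As1}
We have $\sup_j\|f_j\|_p<\infty$ and $\Theta(r)=o(r^{-1/(2p)})$.
\end{assumption}
For $p=\infty$ the second condition just says that $\sum_r\theta(r)<\infty$. For finite $p$ it holds when $\theta(r)=o(r^{-1-1/(2p)})$.

\begin{assumption}\label{As2}
At least one of the following holds.

(A) $p=\infty$, either $\phi(r)\to0$ or $\phi_R(r)\to0$, and $\sig_n\to\infty$.

(B) $\sum_r\varpi_p(r)<\infty$, the sequence $(f_j^2)$ is uniformly integrable (this is automatic if $p>2$), and $\liminf_n\sig_n^2/n>0$.
\end{assumption}

\subsection{Main results: reduction theory and local limit theorems}
Call a sequence of random variables $(u_j)_{j\ge0}$ \emph{quasi-local} if it is uniformly bounded and
$$\lim_{r\to\infty}\sup_j\|u_j-\E[u_j|\cF_{j-r,j+r}]\|_2=0.$$

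\begin{definition}\label{DefRed}
Let $h>0$. The sequence $(f_j)$ is \emph{reducible to $h\Z$} if almost surely
\begin{equation}\label{Red}
f_j=c_j+u_{j+1}-u_j+g_j+hZ_j,\qquad j\ge0,
\end{equation}
where all terms are real, the $c_j$ are constants, $(u_j)$ is quasi-local, $\sum_jg_j$ converges in probability, and the $Z_j$ are integer valued. Let $\sH$ consist of $0$ and all $t\ne0$ such that $(f_j)$ is reducible to $(2\pi/|t|)\Z$. The sequence is \emph{irreducible} if $\sH=\{0\}$.
\end{definition}

\begin{theorem}\label{ThRed}
Under Assumptions \ref{As1} and \ref{As2}, either $\sH=\{0\}$ or $\sH=(2\pi/h)\Z$ for some $h>0$.
\end{theorem}

\begin{theorem}\label{ThLLT}
Let Assumptions \ref{As1} and \ref{As2} hold.

(i) If $(f_j)$ is irreducible then the non-lattice LLT holds. That is, if $g$ is continuous with compact support or is the indicator of a bounded interval, then
$$
\sup_{u\in\R}\Big|\sqrt{2\pi}\,\sig_n\E[g(S_n-u)]-e^{-\frac{(u-\E S_n)^2}{2\sig_n^2}}\int g(x)\,dx\Big|\to0.
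$$

(ii) If $\sH=(2\pi/h)\Z$ then for every continuous $g$ with compact support,
$$
\sup_{u\in\R}\Big|\sqrt{2\pi}\,\sig_n\E[g(S_n-u)]-e^{-\frac{(u-\E S_n)^2}{2\sig_n^2}}\,h\sum_{k\in\Z}\E[g(S_n-u+kh)]\Big|\to0.
$$
\end{theorem}
The last sum depends only on $S_n$ modulo $h$. By \eqref{Red}, one may therefore replace $S_n$ in it by $\sum_{j<n}c_j+u_n-u_0+\sum_{j\ge0}g_j$.

\begin{corollary}\label{Cor}
Let Assumptions \ref{As1} and \ref{As2} hold.

(i) The non-lattice LLT holds if and only if $\E[e^{itS_n}]\to0$ for every $t\ne0$.

(ii) If the $f_j$ are integer valued and not reducible to $h\Z$ for any $h>1$, then
$$\sup_{u\in\Z}\Big|\sqrt{2\pi}\,\sig_n\bbP(S_n=u)-e^{-(u-\E S_n)^2/(2\sig_n^2)}\Big|\to0.$$

(iii) Suppose the chain is stationary and $f_j=f\circ\tau^j$, where $\tau$ is the shift. Then $t\in\sH$ if and only if $e^{itf}=\lambda\chi/(\chi\circ\tau)$ for a constant $\lambda$ and a measurable $\chi$ with $|\chi|=1$.

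(iv) In case (A), if $\|f_j\|_\infty\to0$ then $(f_j)$ is irreducible.
\end{corollary}

\subsection{An overview: the role of the assumptions}
The reductions in \cite{H2} are required to be equicontinuous, while ours are only measurable. The following regularity result shows that nothing is lost.

\begin{proposition}\label{Livsic}
In the setting of \cite[Section 2.1]{H2}, recalled in Section \ref{SecLiv}, a sequence which is reducible to $h\Z$ in the sense of Definition \ref{DefRed} is reducible, with the same $h$, in the sense of \cite[Definition 2.11]{H2}.
\end{proposition}
Hence case (A) of Theorem \ref{ThLLT} contains the non-lattice and lattice LLT of \cite[Theorems 2.14 and 2.18]{H2}. Next, neither the approximation rate nor the variance condition in (B) is an artifact of the proof.

\begin{theorem}\label{Sharp}
(i) There are iid variables $X_j$ and a uniformly bounded irreducible sequence $(f_j)$ with $\sig_n^2\sim n/3$ such that $\theta(r)=O(r^{-1-1/(2p)})$ for every $p\in[2,\infty]$, but the non-lattice LLT fails.

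(ii) There is an irreducible sequence of independent variables $f_j=X_j$ with $\sup_j\E e^{|f_j|}<\infty$ and $\sig_n\to\infty$ for which the non-lattice LLT fails.
\end{theorem}
Thus for each finite $p$ the $o$ in Assumption \ref{As1} cannot be replaced by $O$, and (A) does not extend to any finite $p$.

\section{First consequences of the standing assumptions}
Until the end of Section \ref{SecLLT} both assumptions are in force and, without loss of generality, $\E f_j=0$. Constants denoted by $C$ do not depend on $n$ or on the blocks considered. In both cases (A) and (B) the sequence $\alpha(r)$ is non-increasing and summable, so $\alpha(r)=o(1/r)$. By Markov's inequality and Assumption \ref{As1}, for every $\ve>0$,
\begin{equation}\label{Err}
\alpha(r)+\sup\{\bbP(|R|>\ve):\|R\|_p\le8\Theta(r)\}=o(r^{-1/2}).
\end{equation}
(For $p=\infty$ the supremum vanishes when $r$ is large.)

We use the Markov property in the following form. Let $x\le y$. If $\xi$ is $\cF_{\le y}$-measurable then $\E[\xi|\cF_{\ge x}]$ is $\cF_{x,y}$-measurable, and if $\xi$ is $\cF_{\ge x}$-measurable then $\E[\xi|\cF_{\le y}]$ is $\cF_{x,y}$-measurable.

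A \emph{block} $I=(a,b)$ is given by integers $a<b$, and its elements are the integers strictly between them. Thus $I\subset[0,n)$ means $-1\le a<b\le n$. We put $S_I=\sum_{j\in I}f_j$. For given $n$ let
$$
A_x=\sum_{0\le j<n,\ j\le x}f_{j,x-j},\qquad B_y=\sum_{0\le j<n,\ j\ge y}f_{j,j-y}.
$$
These are $\cF_{\le x}$-measurable and $\cF_{\ge y}$-measurable, respectively. Since $\Theta(0)<\infty$, for all $x,y$ and all $I=(a,b)\subset[0,n)$,
\begin{equation}\label{AB}
\|A_x-A_{x-1}\|_p+\|B_y-B_{y+1}\|_p\le C,\qquad \|S_n-A_a-S_I-B_b\|_p\le2\Theta(0).
\end{equation}

\begin{lemma}\label{Dec}
Let $I=(a,b)\subset[0,n)$ with $b-a\ge2r\ge2$. If $U$ is $\cF_{\le a}$-measurable, $V$ is $\cF_{\ge b}$-measurable and $|U|,|V|\le1$, then
$$
\big|\E[Ue^{itS_I}V]-\E U\,\E[e^{itS_I}]\,\E V\big|\le2\alpha(r)+Cr|t|.
$$
\end{lemma}
\begin{proof}
The variable $Y=\sum_{j=a+r}^{b-r}f_{j,\min(j-a-r,\,b-r-j)}$ is $\cF_{a+r,b-r}$-measurable and $\|S_I-Y\|_1\le Cr$. Replace $S_I$ by $Y$ and apply the definition of $\alpha(r)$ twice.
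\end{proof}

\section{Seminorms and concentration functions of blocks}\label{SecBlock}
\subsection{Definitions}
For a block $I=(a,b)$ and a bounded complex variable $F$ let
$$
\|F\|_I=\sup\{|\E[UFV]|:\ U\in L^\infty(\cF_{\le a}),\ V\in L^\infty(\cF_{\ge b}),\ |U|,|V|\le1\}.
$$
This is a seminorm, it satisfies $|\E F|\le\|F\|_I\le\E|F|$, and it does not increase when $I$ is enlarged. Let $\cU_{\le a}$ and $\cU_{\ge b}$ be the groups of variables of modulus one which are measurable with respect to $\cF_{\le a}$ and $\cF_{\ge b}$. Multiplying $F$ by their elements does not change $\|F\|_I$. Optimizing first in $U$ and then in $V$ shows that the supremum may be restricted to these groups. Hence for $|F|=1$,
\begin{equation}\label{Dist}
2-2\|F\|_I=\inf\{\|F-UV\|_2^2:\ U\in\cU_{\le a},\ V\in\cU_{\ge b}\}.
\end{equation}
The triangle inequality in $L^2$ then gives, for $|F|=|G|=1$,
\begin{equation}\label{Tri}
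1-\|F\bar G\|_I\le2(1-\|F\|_I)+2(1-\|G\|_I).
\end{equation}

For a real variable $Y$ and $L>0$ let
$$
Q_I(Y,L)=\sup\bbP(|U+Y+V|\le L),
$$
where $U$ and $V$ range over all real $\cF_{\le a}$-measurable and $\cF_{\ge b}$-measurable variables. Covering $[-2L,2L]$ by two translates of $[-L,L]$ we get
\begin{equation}\label{Qpert}
Q_I(Y,L)\le2Q_I(Y',L)+\bbP(|Y-Y'|>L).
\end{equation}
We will use Esseen's inequalities \cite{Es}: there is an absolute constant $C_*\ge1$ such that for every probability measure $\mu$ on $\R$, with characteristic function $\hat\mu$, and every $T>0$,
\begin{equation}\label{Ess}
\mu\big([-\tfrac1T,\tfrac1T]\big)\le\frac{C_*}T\int_{-T}^T|\hat\mu(t)|\,dt,\qquad
\int_{-T}^T|\hat\mu(t)|^2dt\le C_*T\max_{k\in\Z}\mu\big([\tfrac{k-1}T,\tfrac{k+1}T]\big).
\end{equation}
They follow by integrating a Fej\'er kernel against $\mu$ and against its symmetrization.

\subsection{The three block inequality}
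\begin{lemma}\label{Three}
Let $I_i=(a_i,b_i)$, $i=1,2,3$, be blocks with $a_{i+1}-b_i\ge5r$, where $r\ge1$. For each $n$ there is a variable $\tilde S$ with $\|S_n-\tilde S\|_p\le8\Theta(r)$ and the following property. For all real $U,V$, measurable with respect to $\cF_{\le a_1}$ and $\cF_{\ge b_3}$, there are continuous functions $\beta_1,\beta_3:\R\to[0,1]$ such that
\begin{equation}\label{Three1}
\big|\E e^{it(U+\tilde S+V)}\big|\le\beta_1(t)\,\|e^{it\tilde S}\|_{I_2}\,\beta_3(t)+2\alpha(r),
\end{equation}
and for $i=1,3$ and all $T>0$,
\begin{equation}\label{Three2}
\beta_i(t)\le\|e^{it\tilde S}\|_{I_i},\qquad\int_{-T}^T\beta_i(t)^2dt\le C_*T\,Q_{I_i}(\tilde S,1/T).
\end{equation}
\end{lemma}
\begin{proof}
Let $P=\{b_1+r,\,a_2-r,\,b_2+r,\,a_3-r\}$ and $\tilde S=\sum_{j=0}^{n-1}f_{j,r+\dist(j,P)}$. Each value of the distance occurs at most eight times, so $\|S_n-\tilde S\|_p\le8\Theta(r)$. Splitting the sum at the points of $P$ gives $\tilde S=Y_1+R_1+Y_2+R_2+Y_3$, where the five terms are measurable, respectively, with respect to
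$$
\cF_{\le b_1+2r},\qquad\cF_{b_1,a_2},\qquad\cF_{a_2-2r,b_2+2r},\qquad\cF_{b_2,a_3},\qquad\cF_{\ge a_3-2r}.
$$
Define
\begin{align*}
h_1&=\E[e^{it(U+Y_1)}|\cF_{\ge b_1}],&G_1&=\E[h_1e^{itR_1}|\cF_{\ge a_2-2r}],\\
h_3&=\E[e^{it(Y_3+V)}|\cF_{\le a_3}],&G_3&=\E[e^{itR_2}h_3|\cF_{\le b_2+2r}],
\end{align*}
and $\beta_i(t)=\E|h_i|$. By the Markov property $h_1,G_1,G_3,h_3$ are measurable with respect to $\cF_{b_1,b_1+2r}$, $\cF_{a_2-2r,a_2}$, $\cF_{b_2,b_2+2r}$ and $\cF_{a_3-2r,a_3}$. Conditioning twice from the left and then twice from the right we obtain
$$
\E e^{it(U+\tilde S+V)}=\E[G_1e^{itY_2}G_3].
$$
Now $|G_1|\le\E[|h_1|\,|\cF_{\ge a_2-2r}]$. The right hand side is within $\alpha(r)$ of $\beta_1(t)$ in $L^1$, because $(a_2-2r)-(b_1+2r)\ge r$. So truncating the modulus of $G_1$ at the level $\beta_1(t)$ changes $G_1$ by at most $\alpha(r)$ in $L^1$. The same holds for $G_3$ and $\beta_3(t)$. The truncated variables are measurable with respect to $\cF_{\le a_2}$ and $\cF_{\ge b_2}$, and so are $Y_1+R_1$ and $R_2+Y_3$. Thus $\|e^{itY_2}\|_{I_2}=\|e^{it\tilde S}\|_{I_2}$, and \eqref{Three1} follows.

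We prove \eqref{Three2} for $i=1$, the other case being symmetric. The variable $\tilde S-Y_1$ is $\cF_{\ge b_1}$-measurable, so we may replace $\tilde S$ by $Y_1$ in \eqref{Three2}. The first bound follows by testing against $e^{itU}$ and the conjugate phase of $h_1$. For the second, note that $h_1$ is the characteristic function of the conditional law $\mu$ of $U+Y_1$ given $\cF_{\ge b_1}$. Apply the second inequality in \eqref{Ess} to $\mu$, and let $k$ be the smallest maximizer. Then $k$ is $\cF_{\ge b_1}$-measurable, and
$$
\int_{-T}^T\beta_1^2\,dt\le\E\int_{-T}^T|h_1|^2dt\le C_*T\,\bbP(|U+Y_1-k/T|\le1/T)\le C_*T\,Q_{I_1}(Y_1,1/T).\qedhere
$$
\end{proof}

\begin{corollary}\label{Sub}
If $(a,b)$ and $(a',b')$ are blocks with $a'-b\ge11r$, then
$$
\|e^{itS_n}\|_{(a,b')}\le\|e^{itS_n}\|_{(a,b)}\|e^{itS_n}\|_{(a',b')}+2\alpha(r)+24|t|\Theta(r).
$$
\end{corollary}
\begin{proof}
We may assume $t\ne0$. Then every variable of modulus one has the form $e^{itU}$. Apply Lemma \ref{Three} with the middle block $(b+5r,b+5r+1)$, bound the middle factor by $1$, and replace $\tilde S$ by $S_n$ in the three remaining seminorms.
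\end{proof}

\section{Characteristic functions near the origin}
The variance conditions in Assumption \ref{As2} enter through the following result. Given weights $\nu_n(k)$ we write $\nu_n(I)=\sum_{k\in I}\nu_n(k)$.

\begin{proposition}\label{Small}
The sequence $S_n/\sig_n$ converges in law to the standard normal distribution. Moreover, there are $c>0$ and weights $\nu_n(k)\in[0,1]$, $0\le k<n$, such that $\nu_n([0,n))\ge c\sig_n^2$ for large $n$ and the following holds. For every $\ve>0$ there are $\delta(\ve)\in(0,1]$ and $K(\ve)\ge1$ such that, for all $n$ and all blocks $I\subset[0,n)$,
\begin{equation}\label{Low}
|t|\le\delta(\ve)\ \text{ and }\ t^2\nu_n(I)\ge K(\ve)\quad\Longrightarrow\quad\|e^{itS_n}\|_I\le\ve.
\end{equation}
In case (A), $\delta(\ve)$ depends only on $\ve$, the chain, and upper bounds for $\sup_j\|f_j\|_\infty$ and $\Theta(0)$.
\end{proposition}

\subsection{Proof in case (A)}
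We use martingale approximation, in the spirit of \cite{Go,SV,H1}. Assume $\phi(r)\to0$ and put $\E_k=\E[\,\cdot\,|\cF_{\le k}]$. If instead $\phi_R(r)\to0$, the same argument applies with time reversed. All $O(\cdot)$ terms in this subsection are in $L^\infty$, and all constants depend only on the data listed in the proposition.

For $j\le k$ we have $\|f_j-\E_kf_j\|_\infty\le2\theta(k-j)$. For $j=k+i>k$, approximating $f_j$ by $f_{j,\lfloor i/2\rfloor}$ gives $\|\E_kf_j\|_\infty\le\theta(\lfloor i/2\rfloor)+C\phi(\lceil i/2\rceil)$. Both bounds are summable, so for every block $I\subset[0,\infty)$ and every $k$,
\begin{equation}\label{Mart}
\E_kS_I=\sum_{j\in I,\ j\le k}f_j+O(1).
\end{equation}
For $k\in I$ let $d_k=\E_kS_I-\E_{k-1}S_I$. Then $|d_k|\le C_1$ for a constant $C_1\ge1$, and $\sum_{k\in I}d_k=S_I+O(1)$. Let $s^2=\sum_{k\in I}\E d_k^2$, and for $k\ge\min I$ let
$$
\Gamma_k=\E_k\sum_{l\in I,\,l>k}d_l^2=\E_k\Big(\sum_{l\in I,\,l>k}d_l\Big)^2,\qquad\Lambda=1+\max_k\|\Gamma_k\|_\infty.
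$$
By \eqref{Mart}, $\sum_{l\in I,l>k}d_l=W_k+O(1)$, where $W_k=\sum_{j\in I,j>k}f_{j,j-k}$ is $\cF_{\ge k}$-measurable. The conditional Minkowski inequality gives $\Gamma_k=\E_kW_k^2+O(\sqrt\Lambda)$. By the Markov property $\E_kW_k^2$ is a function of $X_k$, and it is bounded by $C\Lambda$. Since $\Gamma_k=\E_k\Gamma_{k+r}+O(r)$, we conclude that for every $r\ge1$,
\begin{equation}\label{Osc}
\|\Gamma_k-\E\Gamma_k\|_\infty\le C\big(r+\sqrt\Lambda+\phi(r)\Lambda\big).
\end{equation}
As $\E\Gamma_k\le s^2$, fixing $r$ with $C\phi(r)\le1/2$ yields $\Lambda\le C(1+s^2)$. For $s\ge1$, \eqref{Osc} with $r=\lceil s\rceil$ now gives
$$
\Var\Big(\sum_{k\in I}d_k^2\Big)\le\sum_{k\in I}\E d_k^4+2\sum_{k\in I}\Cov(d_k^2,\Gamma_k)\le Cs^2\big(s+\phi(\lceil s\rceil)s^2\big)=o(s^4)
$$
as $s\to\infty$. By McLeish's theorem \cite{Mc}, the row sums of a martingale difference array are asymptotically standard normal if the entries tend to $0$ uniformly and the sums of their squares tend to $1$ in probability. Applying it to arbitrary sequences of blocks and of functions obeying the given bounds, we get
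\begin{equation}\label{UCLT}
\E e^{ixS_I/\|S_I\|_2}\to e^{-x^2/2}\qquad\text{as }\|S_I\|_2\to\infty,
\end{equation}
uniformly in $I$, in such functions, and in bounded $x$. This contains the CLT.

Let $\nu_n(k)=C_1^{-2}\|\E_kS_n-\E_{k-1}S_n\|_2^2$. By orthogonality and \eqref{Mart}, for $I=(a,b)\subset[0,n)$,
\begin{equation}\label{Nu}
C_1\sqrt{\nu_n(I)}=\|\E_{b-1}S_n-\E_aS_n\|_2=\|S_I\|_2+O(1).
\end{equation}
In particular $\nu_n([0,n))\ge c\sig_n^2$ for large $n$. Choose $K\ge1$ with $e^{-K/2}\le\ve/2$, and suppose $|t|\le1$ and $t^2\nu_n(I)\ge K$. Shrinking $I$ can only increase the seminorm, so we may assume $t^2\nu_n(I)\le K+1$. By \eqref{UCLT} and \eqref{Nu}, $|\E e^{itS_I}|\le\ve/2+o(1)$ uniformly as $t\to0$. The block has at least $t^{-2}$ elements, so for small $t$ we can apply Lemma \ref{Dec} with $r=\lceil|t|^{-1/2}\rceil$. Together with \eqref{AB} it gives $\|e^{itS_n}\|_I\le|\E e^{itS_I}|+o(1)$. This proves \eqref{Low}.\qed

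\subsection{Proof in case (B)}
Here we use the characteristic function form of Stein's method, cf.\ \cite{Ti,Bo}. Let $v_k=\E[f_kS_n]$ for $0\le k<n$, so that $\sum_kv_k=\sig_n^2$.

\begin{lemma}\label{Stein}
We have $|v_k|\le C$. For every $\eta>0$ there are $\delta\in(0,1]$ and $C_\eta$ with the following property. Let $I=(a,b)\subset[0,n)$, let $J$ be any subset of $I$, let $|t|\le\delta$, and let $F=Ue^{itS_n}V$ with $U\in\cU_{\le a}$ and $V\in\cU_{\ge b}$. Then
$$
\Big|\E\Big[F\sum_{k\in J}f_k\Big]-it\,\E F\sum_{k\in J}v_k\Big|\le\eta|t||J|+C_\eta.
$$
\end{lemma}
\begin{proof}
Let $G$ be $\cF_{\le k-l}$-measurable and $G'$ be $\cF_{\ge k+l}$-measurable, $l\ge1$. Suppose one of them is bounded by $1$ and the other has $L^p$ norm at most $1$. Replacing $f_k$ by $f_{k,\lfloor l/2\rfloor}$, which has mean zero, and decoupling first the $L^p$ factor and then the bounded one, we get
\begin{equation}\label{Kappa}
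|\E[Gf_kG']|\le\kappa(l):=\theta(\lfloor l/2\rfloor)+C\varpi_p(\lceil l/2\rceil).
\end{equation}
The tails $\bar\kappa(m)=\sum_{l\ge m}\kappa(l)$ tend to $0$. Fix $m\ge1$ and put
$$
D_k=S_n-A_{k-m}-B_{k+m}=\sum_{|j-k|<m}f_j+\sum_{|j-k|\ge m}(f_j-f_{j,|j-k|-m}),
$$
with $j$ restricted to $[0,n)$. Then $\|D_k\|_2\le Cm$. Write $A_{k-m}=\sum_{l\ge m}(A_{k-l}-A_{k-l-1})$, and similarly for $B_{k+m}$. By \eqref{AB} and \eqref{Kappa},
\begin{equation}\label{St1}
|v_k-\E[f_kD_k]|\le C\bar\kappa(m).
\end{equation}
The case $m=1$ shows that $|v_k|\le C$.

Let $\ell_k=\min(k-a,b-k)$ and $F_{k,l}=Ue^{itA_{k-l}}e^{itB_{k+l}}V$. For $l<\ell_k$, changing one exponential at a time and using \eqref{AB} and \eqref{Kappa} gives $|\E[f_k(F_{k,l}-F_{k,l+1})]|\le C|t|\kappa(l)$. Also $|\E[f_kF_{k,\ell_k}]|\le\kappa(\ell_k)$. Hence, if $\ell_k\ge m$,
\begin{equation}\label{St2}
|\E[f_kF_{k,m}]|\le C|t|\bar\kappa(m)+\kappa(\ell_k).
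\end{equation}
Next, $F-F_{k,m}=F(1-e^{-itD_k})$ and $|1-e^{-ix}-ix|\le\min(2|x|,x^2)$. So for every $M>0$,
\begin{equation}\label{St3}
\big|\E[f_k(F-F_{k,m})]-it\,\E[f_kD_kF]\big|\le Cm|t|\,\|f_k1_{\{|f_k|>M\}}\|_2+CMm^2t^2.
\end{equation}
By uniform integrability, for fixed $m$ the left hand side is $o(|t|)$ uniformly as $t\to0$.

Finally, for fixed $m$ the variables $f_kD_k$ are uniformly integrable, since the $f_k^2$ are and $\|D_k\|_2\le Cm$. They can be approximated in $L^1$, uniformly in $k$ and $n$, by $\cF_{k-\ell,k+\ell}$-measurable variables with $\ell$ large. Indeed, discarding from $D_k$ the terms with $|j-k|\ge m+s$ costs at most $2\Theta(s)$ in $L^2$, and only boundedly many $f_j$ then remain to be approximated. By truncation the approximants can be taken uniformly bounded. Their sum over $J$ has variance $O(|J|)$, because $\sum_r\alpha(r)<\infty$. Therefore, for every $\eta>0$,
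\begin{equation}\label{St4}
\Big\|\sum_{k\in J}\big(f_kD_k-\E[f_kD_k]\big)\Big\|_1\le\tfrac\eta3|J|+C_{m,\eta}.
\end{equation}
Now sum \eqref{St1}--\eqref{St3} over $k\in J$ and use \eqref{St4}. We have $\sum_k\kappa(\ell_k)\le2\bar\kappa(1)$, and the at most $2m$ indices with $\ell_k<m$ contribute $O(m^2)$. The lemma follows by choosing first $m$ large and then $\delta$ small.
\end{proof}

Take $J=I=(-1,n)$, $U=V=1$ and $t=x/\sig_n$. Since $n=O(\sig_n^2)$, the lemma shows that $\psi_n(x)=\E e^{ixS_n/\sig_n}$ satisfies $\psi_n'(x)+x\psi_n(x)\to0$ locally uniformly. As $\psi_n(0)=1$, the CLT follows.

Choose $c_0>0$ with $\sig_n^2\ge2c_0n$ for large $n$. Let $\nu_n(k)=1$ if $v_k\ge c_0$, and $\nu_n(k)=0$ otherwise. Then $\sig_n^2\le c_0n+C\nu_n([0,n))$, so $\nu_n([0,n))\ge c\sig_n^2$ for large $n$. Given $I$, let $J=\{k\in I:\nu_n(k)=1\}$. The bound $|\E[f_jf_{j+l}]|\le C\theta(\lfloor l/3\rfloor)+C\varpi_p(\lceil l/3\rceil)$ gives $\|\sum_{k\in J}f_k\|_2\le C\sqrt{|J|}$. Hence by the lemma,
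$$
c_0|t||J|\,\|e^{itS_n}\|_I\le C\sqrt{|J|}+\eta|t||J|+C_\eta.
$$
Since $|J|=\nu_n(I)$, taking $\eta=c_0\ve/2$ and then $K(\ve)$ large proves \eqref{Low}.\qed

\section{A concentration inequality}
\begin{lemma}\label{Split}
If $I\subset[0,n)$ and $v=\nu_n(I)\ge8M$, then $I$ contains blocks $I_i=(a_i,b_i)$, $1\le i\le M$, with $\nu_n(I_i)\ge v/(4M)$ and $a_{i+1}-b_i\ge v/(4M)$.
\end{lemma}
\begin{proof}
Let $I=(a,b)$, $w=v/(4M)\ge2$ and $x_0=a$. Let $x_{i+1}$ be the least $x$ with $\nu_n((x_i,x))\ge w$. The weights are at most $1$, so $x_{i+1}-x_i\ge w$ and $\nu_n((x_i,x_{i+1}])\le w+2\le2w$. Hence $x_{2M-1}$ is defined and is at most $b$. Take $I_i=(x_{2i-2},x_{2i-1})$.
\end{proof}

\begin{proposition}\label{Conc}
There is $C$ such that $\sqrt{\nu_n(I)}\,Q_I(S_n,1)\le C$ for all $n$ and all blocks $I\subset[0,n)$.
\end{proposition}
\begin{proof}
Let $\ve_0=1/(64C_*^2)$, $\delta=\delta(\ve_0)$, $K=K(\ve_0)$ and $L=1/\delta\ge1$. It suffices to bound
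$$q(I)=\sqrt{\nu_n(I)}\,Q_I(S_n,L).$$
Let $v_0$ be a large constant. If $v=\nu_n(I)\le v_0$ then $q(I)\le\sqrt{v_0}$. Otherwise take $I_1,I_2,I_3$ from Lemma \ref{Split} with $M=3$, and $\tilde S$ from Lemma \ref{Three} with $r=\lfloor v/60\rfloor$. For $v_0$ large enough we have $8\Theta(r)\le\ve_0$ and, by \eqref{Err},
\begin{equation}\label{Cerr}
\alpha(r)+\bbP(|S_n-\tilde S|>L)\le v^{-1/2}.
\end{equation}
By \eqref{Low}, $\|e^{it\tilde S}\|_{I_2}\le2\ve_0$ for $\sqrt{12K/v}\le|t|\le\delta$. Let $U,V$ be as in the definition of $Q_I$. By \eqref{Ess}, \eqref{Three1}, the Cauchy--Schwarz inequality and \eqref{Three2},
\begin{align*}
\bbP(|U+\tilde S+V|\le L)&\le\frac{C_*}\delta\Big(2\sqrt{12K/v}+2\ve_0\int_{-\delta}^\delta\beta_1\beta_3\,dt+4\delta\alpha(r)\Big)\\
&\le Cv^{-1/2}+2\ve_0C_*^2\max_{i=1,3}Q_{I_i}(\tilde S,L).
\end{align*}
Note that $\delta$ has cancelled in the coefficient of the last term. Taking the supremum over $U,V$, and using \eqref{Qpert} and \eqref{Cerr} on both sides, we get
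$$
Q_I(S_n,L)\le C'v^{-1/2}+\tfrac18\max_{i=1,3}Q_{I_i}(S_n,L).
$$
Since $v\le12\nu_n(I_i)$ and $\sqrt{12}<4$, this gives $q(I)\le C'+\frac12\max(q(I_1),q(I_3))$. By induction on the length of $I$ we conclude that $q(I)\le\max(2C',\sqrt{v_0})$.
\end{proof}

\section{A reduction lemma}\label{SecRed}
For $n'>n\ge b$, the variable $S_{n'}-S_n$ is within $\Theta(n-b)$ in $L^p$ of the $\cF_{\ge b}$-measurable variable $\sum_{n\le j<n'}f_{j,j-b}$. Hence for $0\le a<b$ the limit $N_{a,b}(t)=\lim_n\|e^{itS_n}\|_{(a,b)}$ exists, and
\begin{equation}\label{Nlim}
\big|N_{a,b}(t)-\|e^{itS_n}\|_{(a,b)}\big|\le|t|\Theta(n-b),\qquad n\ge b.
\end{equation}
In particular $N_{a,b}$ is continuous. It is non-increasing in $b$ and non-decreasing in $a$, so we can define
$$
N_a(t)=\lim_{b\to\infty}N_{a,b}(t),\qquad N(t)=\lim_{a\to\infty}N_a(t).
$$

\begin{lemma}\label{RedLem}
For each $t$ we have $N(t)\in\{0,1\}$. Moreover, the following are equivalent.

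(a) $t\in\sH$.

(b) $N(t)=1$.

(c) There are a variable $\chi$ with $|\chi|=1$ and a quasi-local sequence $V_n\in\cU_{\ge2n/3}$ such that $\|e^{itS_n}-\chi V_n\|_2\to0$.
\end{lemma}
\begin{proof}
In Corollary \ref{Sub} let $n,b',a',r,b,a$ tend to infinity, in this order. We get $N(t)\le N(t)^2$, which proves the first assertion. For $t=0$ all three statements hold, so let $t\ne0$ and $h=2\pi/|t|$.

(a)$\Rightarrow$(b). By \eqref{Red}, $\|e^{itS_n}-\chi V_n\|_2\to0$, where $\chi=\exp(it(\sum_jg_j-u_0))$ and $V_n=\exp(it(u_n+\sum_{j<n}c_j))$. The sequence $(V_n)$ is quasi-local. Test $e^{itS_n}$ against $\E[\bar\chi|\cF_{\le a}]$ and $\E[\bar V_n|\cF_{\ge b}]$, and let $n\to\infty$. This gives $N_{a,b}(t)\ge\|\E[\chi|\cF_{\le a}]\|_2^2$, which tends to $1$ as $a\to\infty$.

(b)$\Rightarrow$(c). By \eqref{Nlim}, $\|e^{itS_n}\|_{(k,n-k)}\ge N_k(t)-|t|\Theta(k)$ for $n>2k$. So by \eqref{Dist} there are numbers $\eta_k\to0$, with $\eta_k\ge|t|\Theta(k)$, and variables $U_{k,n}\in\cU_{\le k}$, $V_{k,n}\in\cU_{\ge n-k}$ such that
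\begin{equation}\label{UV}
\|e^{itS_n}-U_{k,n}V_{k,n}\|_2\le\eta_k,\qquad n>2k.
\end{equation}
Let $U_n,V_n$ be the pair corresponding to $k=\lfloor n/3\rfloor$, and let $V_0=1$. On variables of modulus one consider the pseudometric $d(F,G)=\min_{|z|=1}\|F-zG\|_2$. It is complete: pass to a subsequence with summable consecutive distances and adjust the phases successively. If $U\in\cU_{\le x}$ and $V\in\cU_{\ge x+r}$, then $|\E[U\bar V]|\le|\E U||\E V|+\alpha(r)$. Since $d(U,1)^2=2-2|\E U|$, it follows that
\begin{equation}\label{Rigid}
\max\big(d(U,1)^2,\,d(V,1)^2\big)\le\|U-V\|_2^2+2\alpha(r).
\end{equation}

Fix $k$. By \eqref{UV}, $\|U_n\bar U_{k,n}-\bar V_nV_{k,n}\|_2\le\eta_k+o(1)$ as $n\to\infty$, and these two variables are separated by a time gap of at least $n/3$. Thus by \eqref{Rigid},
\begin{equation}\label{Close}
d(U_n,U_{k,n})\le\eta_k+o(1),\qquad d(V_n,V_{k,n})\le\eta_k+o(1).
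\end{equation}
For $n'>n$, the variable $e^{it(S_{n'}-S_n)}$ is within $\eta_k$ of $\cU_{\ge n-k}$ in $L^2$. So by \eqref{UV}, $U_{k,n'}\bar U_{k,n}$ is within $3\eta_k$ of $\cU_{\ge n-k}$. Now \eqref{Rigid} and \eqref{Close} give $d(U_n,U_{n'})\le5\eta_k+o(1)$, uniformly in $n'>n$. As $k$ is arbitrary, $(U_n)$ is a Cauchy sequence for $d$. After multiplying $U_n$ by suitable constants, and $V_n$ by their conjugates, $U_n$ converges in $L^2$ to some $\chi$. Then $\|e^{itS_n}-\chi V_n\|_2\to0$.

It remains to check that $(V_n)$ is quasi-local. By \eqref{Close}, $V_n$ is within $\eta_k+o(1)$ of $L^2(\cF_{\ge n-k})$. It is also within $\eta_k+o(1)$ of $\bar U_ne^{itA_{n+k}}\in L^2(\cF_{\le n+k})$. By the Markov property, the composition of the orthogonal projections on these two spaces takes values in $L^2(\cF_{n-k,n+k})$. Hence
$$\limsup_{n\to\infty}\|V_n-\E[V_n|\cF_{n-k,n+k}]\|_2\le2\eta_k.$$
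For each fixed $n$ this norm decreases to $0$ as $k\to\infty$. Therefore its supremum over $n$ tends to $0$ as well.

(c)$\Rightarrow$(a). By averaging over the circle, choose $\gamma_n\in[0,2\pi]$ with $\E|V_n-e^{i\gamma_n}|^{-1/2}\le C$. Let $tu_n\in(\gamma_n,\gamma_n+2\pi)$ be the argument of $V_n$. For $s>0$, the event $|V_n-e^{i\gamma_n}|<s$ has probability at most $C\sqrt s$. Outside this event $u_n$ coincides with a bounded Lipschitz function of $V_n$, with bounds depending only on $s$ and $t$. Hence $(u_n)$ is quasi-local. With $\operatorname{Arg}$ denoting the principal argument, put
$$G_n=t^{-1}\big(\operatorname{Arg}\chi+\operatorname{Arg}(e^{itS_n}\bar\chi\bar V_n)\big).$$
Then $G_n$ converges in probability and $S_n-u_n-G_n\in h\Z$. Taking differences gives \eqref{Red} with $g_j=G_{j+1}-G_j$ and $c_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThRed}]
By Lemma \ref{RedLem} and \eqref{Tri}, $\sH$ is a subgroup of $\R$. For large $n$ apply Lemma \ref{Split} to $(-1,n)$ with $M=3$. The middle block $I_2=(a_2,b_2)$ satisfies $a_2\to\infty$, $n-b_2\to\infty$ and $\nu_n(I_2)\to\infty$. By \eqref{Nlim},
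\begin{equation}\label{Hpeak}
\|e^{itS_n}\|_{I_2}\ge N_{a_2}(t)-|t|\Theta(n-b_2)\to1\qquad\text{for }t\in\sH.
\end{equation}
Comparing with \eqref{Low} we see that
\begin{equation}\label{Gap}
\sH\cap(0,\delta(1/3)]=\emptyset.
\end{equation}
So $\sH$ is a discrete subgroup.
\end{proof}

\section{Local limit theorems in the irreducible and reducible cases}\label{SecLLT}
For large $n$ let $I_1,I_2,I_3$ be the blocks of the last proof. Let $\tilde S_n$ be given by Lemma \ref{Three} with $r=r_n=\lfloor\nu_n([0,n))/60\rfloor$, and let $\varphi_n(t)=\E e^{it\tilde S_n}$. Since $\sig_n^2=O(r_n)$, we have $\|S_n-\tilde S_n\|_2\to0$, and by \eqref{Err}, for every $\ve>0$,
\begin{equation}\label{Fin1}
\alpha(r_n)+\bbP(|S_n-\tilde S_n|>\ve)=o(\sig_n^{-1}).
\end{equation}
Let $\beta_1,\beta_3$ correspond to $U=V=0$. By Proposition \ref{Conc}, \eqref{Qpert} and \eqref{Three2}, for $T\ge1$,
\begin{equation}\label{Fin2}
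\sup_u\bbP(|\tilde S_n-u|\le1)\le\frac C{\sig_n},\qquad\int_{-T}^T\beta_1\beta_3\,dt\le\frac{CT}{\sig_n}.
\end{equation}

\subsection{The characteristic function away from $\sH$}
\begin{proposition}\label{Away}
For every $T\ge1$,
$$
\lim_{K\to\infty}\limsup_{n\to\infty}\ \sig_n\int_{|t|\le T,\ \dist(t,\sH)>K/\sig_n}|\varphi_n(t)|\,dt=0.
$$
\end{proposition}
\begin{proof}
Fix $\ve\in(0,1)$. Let $\delta_1=\delta(1/3)$ and $E_n=\{|t|\le T+1:\|e^{itS_n}\|_{I_2}>\ve\}$. By \eqref{Three1}, \eqref{Fin1} and \eqref{Fin2},
\begin{equation}\label{Off}
\sig_n\int_{[-T,T]\setminus E_n}|\varphi_n(t)|\,dt\le CT\ve+o(1).
\end{equation}
We claim that there is $K'=K'(\ve)$ such that for large $n$,
\begin{equation}\label{Cluster}
t,t'\in E_n\ \text{ and }\ |t-t'|\le\delta_1\quad\Longrightarrow\quad|t-t'|\le K'/\sig_n.
\end{equation}
Choose $m$ with $(7/8)^m<\ve/2$, and take $2m$ sub-blocks of $I_2$ as in Lemma \ref{Split}. The gaps between them tend to infinity. By repeated use of Corollary \ref{Sub}, $\|e^{itS_n}\|_{I_2}$ is at most the product of the $2m$ corresponding seminorms plus $o(1)$, uniformly in $|t|\le T+1$. So for large $n$ and $t\in E_n$, fewer than $m$ of these seminorms are at most $7/8$. Given $t,t'\in E_n$, there is therefore a sub-block $J$ on which both seminorms exceed $7/8$. By \eqref{Tri}, $\|e^{i(t-t')S_n}\|_J\ge1/2$. If $|t-t'|\le\delta_1$, then \eqref{Low} forces $(t-t')^2\nu_n(J)<K(1/3)$. As $\nu_n(J)\ge c\sig_n^2/(96m)$, the claim follows.

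By \eqref{Cluster}, the Lebesgue measure of $E_n$ is at most $C_{\ve,T}/\sig_n$. By \eqref{Hpeak}, $E_n$ contains the finite set $\sH\cap[-T-1,T+1]$ for large $n$. Hence for $K\ge K'$, again by \eqref{Cluster}, the points of $E_n$ in the domain of integration lie in the compact set
$$\Omega=\{|t|\le T:\dist(t,\sH)\ge\delta_1\}.$$
On $\Omega$ we have $N_0\le N=0$ by Lemma \ref{RedLem}. By Dini's theorem, $N_{0,b}\to0$ uniformly on $\Omega$ as $b\to\infty$. Since
$$|\varphi_n(t)|\le N_{0,b}(t)+T\Theta(n-b)+T\|S_n-\tilde S_n\|_1,$$
we get $\sup_\Omega|\varphi_n|\to0$. So the contribution of $E_n$ to the integral is $o(\sig_n^{-1})$. Together with \eqref{Off} this proves the proposition, because $\ve$ is arbitrary.
\end{proof}

\subsection{The characteristic function near $\sH$}
\begin{lemma}\label{Near}
For $t\in\sH$ and $x\in\R$ we have $\varphi_n(t+x/\sig_n)-e^{-x^2/2}\,\E e^{itS_n}\to0$.
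\end{lemma}
\begin{proof}
Fix $k$, let $I=(k,n-k)$, and let $U=U_{k,n}$ and $V=V_{k,n}$ be as in \eqref{UV} (for $t=0$ take $U=V=1$). Since $\|\tilde S_n-S_I\|_1$ is bounded in $n$,
$$
\big|\varphi_n(t+x/\sig_n)-\E[Ue^{ixS_I/\sig_n}V]\big|\le\eta_k+o(1).
$$
By Lemma \ref{Dec} with $r=\lfloor\sqrt{\sig_n}\rfloor$ and the CLT, the last expectation equals $e^{-x^2/2}\,\E U\,\E V+o(1)$. Also $|\E U\,\E V-\E e^{itS_n}|\le\eta_k+\alpha(n-2k)$. Let $n\to\infty$ and then $k\to\infty$.
\end{proof}

\subsection{Proof of the main results}
\begin{proof}[Proof of Theorem \ref{ThLLT}]
Put $\Pi g(y)=\int g$ if $\sH=\{0\}$, and $\Pi g(y)=h\sum_kg(y+kh)$ if $\sH=(2\pi/h)\Z$. We first show that
\begin{equation}\label{Goal}
\sup_u\Big|\sqrt{2\pi}\,\sig_n\E g(\tilde S_n-u)-e^{-u^2/(2\sig_n^2)}\,\E\,\Pi g(S_n-u)\Big|\to0.
\end{equation}
Suppose that $g$ is continuous, $g(y)=O(y^{-2})$ at infinity, and $\hat g(t)=\int g(y)e^{-ity}dy$ has compact support. Then $\Pi g(y)=\sum_{t\in\sH}\hat g(t)e^{ity}$ by Poisson summation, and
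$$
\E g(\tilde S_n-u)=\frac1{2\pi}\int\hat g(t)e^{-itu}\varphi_n(t)\,dt.
$$
By Proposition \ref{Away}, Lemma \ref{Near} and dominated convergence, $\sqrt{2\pi}\,\sig_n\E g(\tilde S_n-u)$ equals
$$
\sum_{t\in\sH}\hat g(t)\,\E e^{it(S_n-u)}\cdot\frac1{\sqrt{2\pi}}\int_{-K}^Ke^{-ixu/\sig_n-x^2/2}dx,
$$
up to an error which tends to $0$, uniformly in $u$, when $n\to\infty$ and then $K\to\infty$. This proves \eqref{Goal} for such $g$.

By \eqref{Fin2}, both terms in \eqref{Goal} are bounded by $C\|g\|_W$, where $\|g\|_W=\sum_k\sup_{[k,k+1]}|g|$. A continuous $g$ with compact support is the limit in this norm of its convolutions with Fej\'er kernels, and these belong to the class just treated. So \eqref{Goal} holds for it too.

Next let such a $g$ be supported in $[-L,L]$, and let $\omega_g$ be its modulus of continuity. For $0<\ve<1$,
$$
\E|g(S_n-u)-g(\tilde S_n-u)|\le\omega_g(\ve)\,\bbP(|\tilde S_n-u|\le L+1)+2\|g\|_\infty\bbP(|S_n-\tilde S_n|>\ve).
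$$
By \eqref{Fin1} and \eqref{Fin2} we can therefore replace $\tilde S_n$ by $S_n$ in \eqref{Goal}. In case (i), indicators of intervals are handled by approximating them from above and below by continuous functions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
(i) For $t\notin\sH$ we have $\limsup_n|\E e^{itS_n}|\le N_0(t)=0$. So if $\sH=\{0\}$, both statements hold. Suppose $\sH=(2\pi/h)\Z$. By Theorem \ref{ThLLT}(ii) and periodicity in $u$, the non-lattice LLT holds if and only if $\E\,\Pi g(S_n-u)\to\int g$ uniformly in $u$, for all continuous $g$ with compact support. Every continuous $h$-periodic function has the form $\Pi g$, and its mean is $\int g$. By density of the trigonometric polynomials, the condition is equivalent to $\E e^{itS_n}\to0$ for all $t\in\sH\setminus\{0\}$.

(ii) Here $\sH=2\pi\Z$. Apply Theorem \ref{ThLLT}(ii) with $u\in\Z$ and a function $g$ supported in $(-1,1)$ with $g(0)=1$.

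(iii) If $e^{itf}=\lambda\chi/(\chi\circ\tau)$, then $e^{itS_n}=\chi V_n$ with the quasi-local sequence $V_n=\lambda^n\bar\chi\circ\tau^n$. So $N(t)=1$, as in the proof of (a)$\Rightarrow$(b) in Lemma \ref{RedLem}. Conversely, let $\chi$ and $V_n$ be as in Lemma \ref{RedLem}(c). Since $S_{n+1}=f+S_n\circ\tau$, the variable $e^{itf}(\chi\circ\tau)\bar\chi$ is the $L^2$ limit of $V_{n+1}\,(\bar V_n\circ\tau)$. It is thus measurable with respect to every $\cF_{\ge b}$, and hence is constant, because $\alpha(r)\to0$.

(iv) Given $\lambda>0$, let $f_j'=\lambda f_j$ for $j\ge j_0$ and $f_j'=0$ otherwise. Finitely many terms can be absorbed in the $g_j$ of \eqref{Red}, so the group of $(f_j')$ is $\lambda^{-1}\sH$. For large $j_0$ we have $\sup_j\|f'_j\|_\infty\le1$, and the sum of the approximation coefficients of $(f_j')$ is at most
$$\lambda\sum_r\min\Big(\theta(r),\,2\sup_{j\ge j_0}\|f_j\|_\infty\Big)\le1.$$
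By \eqref{Gap} and the last sentence of Proposition \ref{Small}, $\lambda^{-1}\sH$ misses an interval $(0,\delta]$ which does not depend on $\lambda$. Letting $\lambda\to\infty$ gives $\sH=\{0\}$.
\end{proof}

\section{Reducibility in the equicontinuous case}\label{SecLiv}
In \cite[Section 2.1]{H2} the chain $(X_j)_{j\ge0}$ takes values in metric spaces and $\phi_R(r)$ decays exponentially. A modulus of continuity $\omega\le1$ is given. We write $\omega(x,y)$ for its value at the distance between $x$ and $y$, and $P_{j,m}(\cdot|x)$ for the law of $(X_j,\dots,X_{j+m-1})$ given $X_{j+m}=x$. By \cite[Assumptions 2.3 and 2.4, Proposition 3.1]{H2} and the condition imposed there on $(f_j)$, the following hold for some $n_0\ge1$ and $\lambda\in(0,1)$.

(H1) $\|P_{j,m}(\cdot|x)-P_{j,m}(\cdot|y)\|_{TV}\le C\omega(x,y)$ for $m\ge n_0$.

(H2) Each $P_{j,n_0}(\cdot|x)$ gives mass at least $\zeta(\ve)>0$ to each $\ve$-box, that is, to each set of the form $\{y:\omega(y_i,z_i)\le\ve\text{ for all }i\}$.

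(H3) The functions $f_j=f_j(x_j,x_{j+1},\dots)$ are uniformly bounded, and
$$|f_j(x)-f_j(y)|\le C\sup_{i\ge0}\lambda^i\omega(x_{j+i},y_{j+i}).$$

In particular Assumption \ref{As1} holds with $p=\infty$. Reducibility in \cite{H2} means that $f_j=\E f_j+H_j+hZ_j$, where $Z_j$ is integer valued, $(H_j)$ satisfies (H3), and the sums $\sum_{j<n}H_j$ are tight.

\begin{proof}[Proof of Proposition \ref{Livsic}]
Let $t=2\pi/h$. Then $N(t)=1$, since the implication (a)$\Rightarrow$(b) of Lemma \ref{RedLem} did not use Assumption \ref{As2}. We use the reference point coboundary of \cite[Section 6.1]{H2}. Fix a sequence $o=(o_j)_{j\ge0}$, and let $x^{[k]}$ be the sequence $x$ with its coordinates of index less than $k$ replaced by those of $o$. Put
$$
w_k(x)=S_k(x^{[k]})-S_k(o),\qquad\psi_k(x)=S_{k+1}(x^{[k]})-S_{k+1}(x^{[k+1]}).
$$
Then $\psi_k=f_k-f_k(o)+w_k-w_{k+1}$. Summing geometric series shows that $(w_k)$ and $(\psi_k)$ satisfy (H3). We claim that
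\begin{equation}\label{Psi}
\lim_{k\to\infty}\sup_x|e^{it\psi_k(x)}-1|=0.
\end{equation}

Fix a small $\ve>0$ and a multiple $r$ of $n_0$. For large $k$ let $\ell=k-r$ and $n=2k$. By \eqref{Nlim} and \eqref{Dist} there are $U\in\cU_{\le\ell-1}$ and $V\in\cU_{\ge k+r}$ such that $\eta=\|Ue^{itS_n}-V\|_1$ tends to $0$ as $k\to\infty$. For $y=(y_j)_{j\ge\ell}$ let
$$
G(y)=\int U(z)e^{itS_n(z,y)}P_{0,\ell}(dz|y_\ell).
$$
This is a version of $\E[Ue^{itS_n}|\cF_{\ge\ell}]$, so $\E|G-V|\le\eta$. Fix $x$. Take two copies of $(X_j)_{j\ge\ell}$ which agree from time $k+r$ on and are conditionally independent given this common part. By (H2), with probability at least $\zeta(\ve)^{4r}$ their coordinates in $[\ell,k+r)$ lie in the $\ve$-boxes around $x^{[k]}$ and $x^{[k+1]}$, respectively. Hence there are $y,y'$ in these boxes, agreeing from time $k+r$ on, such that
$$
|G(y)-V(y)|+|G(y')-V(y)|\le2\eta\,\zeta(\ve)^{-4r}.
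$$
Moving these $2r$ coordinates to the centers of the boxes changes $S_n(z,y)$ and $S_n(z,y')$ by $O(r\ve)$, by (H3). The two resulting sequences differ only at time $k$, and they coincide with $x^{[k]}$ and $x^{[k+1]}$ on $[k-r,k+r)$. So, again by (H3), uniformly in $z$,
$$
S_n(z,y)-S_n(z,y')=\psi_k(x)+O(r\ve+\lambda^r).
$$
Since $\omega(y_\ell,o_\ell)$ and $\omega(y'_\ell,o_\ell)$ are at most $\ve$, (H1) gives $G(y)=e^{it\psi_k(x)}G(y')+O(r\ve+\lambda^r)$. As $|V(y)|=1$, we obtain
$$|e^{it\psi_k(x)}-1|\le C(r\ve+\lambda^r)+2\eta\,\zeta(\ve)^{-4r}.$$
Letting $k\to\infty$, then $\ve\to0$, and then $r\to\infty$ proves \eqref{Psi}.

By \eqref{Psi}, for large $k$ we can write $\psi_k=\gamma_k+hZ_k$, with $Z_k$ integer valued and $\sup|\gamma_k|\le h/4$. Moreover $\sup|\gamma_k|\to0$. For the remaining $k$ put $\gamma_k=\psi_k$ and $Z_k=0$. Then $|\gamma_k(x)-\gamma_k(y)|\le|\psi_k(x)-\psi_k(y)|$, so $(\gamma_k)$ satisfies (H3), and
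$$
f_k=f_k(o)+\gamma_k+w_{k+1}-w_k+hZ_k.
$$
Since $(w_k)$ is quasi-local, $(\gamma_k)$ is reducible to $h\Z$. By Corollary \ref{Cor}(iv), $\Var(\sum_{k<n}\gamma_k)$ does not tend to infinity. By \eqref{Nu}, which did not use divergence of the variance, the standard deviations of these sums are non-decreasing up to an additive constant. Hence they are bounded.

Let $H_k'$ be $\gamma_k+w_{k+1}-w_k$ minus its mean. Then $f_k=\E f_k+e_k+H_k'+hZ_k$ with constants $e_k$, and the partial sums of $H_k'$ are bounded in $L^2$. After adding suitable integers to the $Z_k$, the partial sums of $e_k$ lie in $[0,h)$. Then $H_k=e_k+H_k'$ is as required.
\end{proof}

\section{Counterexamples: proof of Theorem \ref{Sharp}}
If $f_j=X_j$ are independent, then $N_{a,b}(t)=\prod_{a<j<b}|\E e^{itX_j}|$. If infinitely many of them are uniform on $[-1,1]$, then $N(t)=0$ for $t\ne0$. So the sequence is irreducible by the implication (a)$\Rightarrow$(b) of Lemma \ref{RedLem}, which uses only Assumption \ref{As1}.

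(i) Let $X_j$ be iid and uniform on $[-1,1]$, and let $W_n=\sum_{j=0}^{n-1}X_j$. For $k\ge1$ let $n_k=4^k$ and $R_k=W_{n_k}1_{\{|W_{n_k}|\le1\}}$. Define
$$
f_j=\begin{cases}X_j-2R_k/n_k,&n_k/2\le j<n_k,\\ X_j+2R_k/n_k,&n_k\le j<3n_k/2,\\ X_j,&\text{for all other }j.\end{cases}
$$
Then $\E f_j=0$, $|f_j|\le2$ and $|S_n-W_n|\le1$, so $\sig_n^2\sim n/3$. Since $\bbP(R_k\ne0)=O(n_k^{-1/2})$, we have $S_n-W_n\to0$ in probability. Thus $(f_j)$ is irreducible, because $(X_j)$ is. For $n_k/2\le j<3n_k/2$ we have $f_{j,r}=f_j$ if $r\ge2n_k$, while for $1\le r<2n_k$,
$$
\|f_j-f_{j,r}\|_p\le4\|R_k\|_p/n_k\le Cn_k^{-1-1/(2p)}\le C'r^{-1-1/(2p)}.
$$
However, $S_{n_k}=W_{n_k}-R_k$ never belongs to $(0,1)$. So the non-lattice LLT fails at $u=0$.

(ii) We build the independent sequence in stages. At stage $k$, append one variable uniform on $[-1,1]$. Let $M_k$ be the supremum norm of the sum built so far, and let $L_k=4M_k+4$. Then append variables which equal $\pm L_k$ with probability $e^{-L_k}/2$ each, and $0$ otherwise, until $\sig_n\ge L_k$. The resulting sequence is irreducible, $\E e^{|X_j|}\le e$, and $\sig_n\to\infty$. At the end of stage $k$ the sum lies within $M_k$ of $L_k\Z$. So $\bbP(|S_n-u|\le1)=0$ for $u=L_k/2$, although $e^{-u^2/(2\sig_n^2)}\ge e^{-1/8}$.\qed

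\section{Applications}
\subsection{Additive functionals}
If $f_j=f_j(X_j,\dots,X_{j+m})$, then $\Theta(r)=0$ for $r\ge m$. Thus Theorem \ref{ThLLT} covers all uniformly bounded functionals of this form with $\sig_n\to\infty$, over any chain whose Dobrushin contraction coefficients of some fixed order are bounded away from $1$. When the variance grows linearly, it covers $\rho$-mixing chains with uniformly integrable $f_j^2$. It then also covers chains with $\sum_r\alpha(r)^{1-2/p}<\infty$ when $\sup_j\|f_j\|_p<\infty$, $p>2$.

For instance, let $f_j=f_j(X_j)$ be uniformly bounded with $\sig_n\to\infty$, and suppose $\bbP(X_j\in\cdot\,|X_{j-1})\ge\gamma m_j$ for probability measures $m_j$ and some $\gamma>0$. It is shown in \cite{HPW} that $|\E e^{itS_n}|\le Ce^{-\gamma^2D_n(t)/2}$, where $D_n(t)=\sum_{j<n}(1-|m_j(e^{itf_j})|)$. The LLT is deduced there from $D_n(t)\to\infty$, $t\ne0$, together with either a rate of divergence or the bound $\sum_{j<n}\Var_{m_j}(f_j)\ge c\sig_n^2$. By Corollary \ref{Cor}(i), neither additional condition is needed.

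\subsection{Linear processes}
Let $Y_j=\sum_{k\in\Z}a_k\xi_{j-k}(X_{j-k})$, where the $\xi_j$ are measurable and uniformly bounded, and let $\bar a(r)=\sum_{|k|>r}|a_k|$. If $f_j=F_j(Y_j)$ with uniformly bounded and uniformly Lipschitz $F_j$, then $\theta(r)\le C\bar a(r)$ for $p=\infty$. So Assumption \ref{As1} holds as soon as $\sum_k|ka_k|<\infty$.

Discontinuous statistics are allowed too. Let $f_j=1_{\{Y_j\le y_j\}}$, and assume $\bbP(|Y_j-y_j|\le s)\le Cs$ for all $j$ and $s>0$. Then $\theta(r)\le C\sqrt{\bar a(r)}$ for $p=2$, and Assumption \ref{As1} holds when $\bar a(r)=o(r^{-5/2})$.

\subsection{Stationary Bernoulli shifts}
Let $X_j$ be iid and $f_j=f\circ\tau^j$. Suppose that $f\in L^2$, that $\|f-\E[f|\cF_{-r,r}]\|_2=o(r^{-5/4})$, and that $\lim_n\sig_n^2/n>0$. By case (B) with $p=2$ and Corollary \ref{Cor}(iii), the non-lattice LLT holds under the classical aperiodicity condition: for $t\ne0$, the equation $e^{itf}=\lambda\chi/(\chi\circ\tau)$ has no measurable solution with $|\chi|=1$. No further regularity of $f$, and no moment beyond the second, is required.

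\end{document}
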